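\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\DeclareRobustCommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\MPl}{M_{\rm Pl}}

\begin{document}

\title{Fibonacci Relaxion: Large Field Excursions that Survive the Continuum Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clockwork models give the relaxion a compact and exponentially large field range, but their known continuum limits lose the periodicity, the protecting symmetry or the hierarchy. We construct an $N$-site model that keeps all three. Its fields take values in a compact quotient of a non-abelian solvable group, and the hierarchy is set by a winding number $n$. The vacua form an exact circle, the other modes are gapped uniformly in $N$, and the ratio of the two decay constants is the Fibonacci number of index $2n+1$. The continuum limit is a generally covariant theory of three real scalars. We solve it with full gravitational backreaction and obtain linearly stable warped backgrounds with $F/\MPl>0.2\,n^{-3/2}(2.618)^n$, although no input parameter is exponentially large or small. Among sigma models with compact target, three scalars is the minimum for this effect and the growth rate is the largest that the target curvature allows.
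\end{abstract}

\maketitle

\section{Introduction}

Relaxation of the weak scale~\cite{GKR,Espinosa} needs a scalar $\phi$ that travels a distance far larger than the cutoff $\Lambda$. If $\phi$ is an axion, its discrete shift symmetry is gauged and all its couplings must be periodic~\cite{Gupta}. The potential then has the form
\begin{align}\label{e:V}
V={}&\Lambda^4\cos\frac{\phi}{F}+\Lambda^2\Big[r+\cos\Big(\frac{\phi}{F}+\gamma\Big)\Big]|H|^2\nonumber\\
&+\Lambda_c^4(H)\cos\frac{\phi}{f}+\cdots,
\end{align}
where $H$ is the Higgs field, $|r|<1$, and the barrier $\Lambda_c^4(H)$ grows with the Higgs vev. Stopping $\phi$ requires $F/f\sim\Lambda^4/\Lambda_c^4$. A model for this hierarchy should meet two conditions:
\begin{itemize}
\item The field must be compact, with $F/f$ a very large integer and $F$ typically above the reduced Planck mass $\MPl$. No comparably large number should be put in by hand.
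\item A symmetry must keep the direction $\phi$ flat over its whole length, while the other fields remain heavy.
\end{itemize}

In four dimensions both are met by the clockwork~\cite{CKY,ChoiIm,KR}, which iterates axion alignment~\cite{KNP}. Its gear ratio $q$ is fixed by integer charges, so it cannot approach $1$ as a continuum limit demands. Fonseca, de Lima, Machado and Matheus~\cite{NRel} proposed a chain of $SU(2)$ fields with a real parameter $q$, whose mass matrix is that of deconstructed AdS$_5$. Its light mode, however, is not protected by a symmetry, and its long period is obtained by extending a null vector of the mass matrix along a straight line.\footnote{The heavy fields do not follow this line. In the notation of Ref.~\cite{NRel}, the potential at fixed $\vec\pi_2,\dots,\vec\pi_N$ is linear in the unit four-vector $(\cos(\pi_1/f),\hat\pi_1\sin(\pi_1/f))$. It therefore has a single local minimum, at $\tan(\pi_1/f)=q|\sin(\pi_2/f)|\le q$. On the straight line $\pi_1/f$ would instead sweep from $0$ to $\pi$.}

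Continuum clockworks were later built from a linear dilaton background~\cite{GM} and from tuned bulk and brane masses~\cite{CGS}; see also~\cite{AD,BD,GM2}. Choi, Im and Shin~\cite{CIS} studied a family containing both and found three limitations. For a periodic scalar, either gravity violates the protecting symmetry or there is no exponential hierarchy between the two boundary couplings. The field range is not exponentially trans-Planckian. Finally, no exponential hierarchy of quantized gauge charges arises. Warped Wilson lines can have hierarchical and trans-Planckian decay constants~\cite{Warped,Strikes}, but the hierarchy is set by warp factors. As noted in Ref.~\cite{Warped}, $F/f$ is then not an integer in general, and \Eq{e:V} has no discrete shift symmetry. Recent work on warped and deconstructed axions~\cite{CLS,Hor,Big} concerns the quality of the symmetry rather than the field range.

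Here we give a model that meets both conditions at finite $N$ and in the continuum, and that removes the three limitations of Ref.~\cite{CIS}. To our knowledge it is the first to do so. We show that (i) $F/f$ is an exponentially large integer which does not change as $N\to\infty$ and $q\to1$; (ii) the shift symmetry of the continuum theory holds for an arbitrary metric; (iii) $F/\MPl$ is exponentially large on exact, linearly stable solutions of the Einstein equations; and (iv) the number of fields and the growth rate are optimal, in a sense made precise in Appendix~\ref{app:opt}.

The idea is to replace the gear $\theta\to3\theta$ by Arnold's cat map on two angles. This map is invertible, so it can be turned into a continuous flow on a compact space by adding a third coordinate. The resulting space is classical mathematics~\cite{Arnold,Scott} and is familiar from duality twists in string theory~\cite{DH,Lust}. Axions that wind along a warped direction have also been studied~\cite{Buratti}. What is new is the use of this space as the target of a clockwork.

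The protecting symmetry is global, as in Refs.~\cite{ChoiIm,KR}. We work in effective field theory and do not settle its compatibility with the Weak Gravity Conjecture~\cite{WGC}.

\section{\label{s:model}Minimal Model}

Let
\begin{equation}
A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad \lambda=\frac{3+\sqrt5}{2},\qquad h=\ln\lambda .
\end{equation}
The matrix $A$ has orthonormal eigenvectors $v_\pm$ with eigenvalues $\lambda^{\pm1}$, so $A^\sigma$ is defined for all real $\sigma$. We write $e_1=(1,0)=c_+v_++c_-v_-$, with $c_\pm>0$, $c_+^2=\lambda/(1+\lambda)$ and $c_-^2=1/(1+\lambda)$. The integers
\begin{equation}\label{e:Q}
Q_n\equiv e_1\cdot A^ne_1=c_+^2\lambda^n+c_-^2\lambda^{-n}=2,5,13,34,\dots
\end{equation}
are the Fibonacci numbers of index $2n+1$.

Each site carries three real fields, $\sigma$ and $\theta=(\theta^1,\theta^2)$. The metric $d\sigma^2+|A^\sigma d\theta|^2$ is invariant under the non-abelian group Sol,
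\begin{equation}\label{e:sol}
(\sigma,\theta)\to(\sigma-u,\;A^u\theta+b),\qquad u\in\mathbb R,\ b\in\mathbb R^2 .
\end{equation}
Since $A$ and $A^{-1}$ have integer entries, the elements with $u\in\mathbb Z$ and $b\in2\pi\mathbb Z^2$ form a subgroup $\Gamma$. We gauge $\Gamma$, which plays the part of the usual axion periodicity. The field space $X=\mathbb R^3/\Gamma$ is a smooth compact manifold whose size and curvature are of order one.

The points with integer $\sigma$ form a single torus $\Sigma\subset X$. The gauge invariant angles on it are
\begin{equation}\label{e:angles}
\vartheta=A^\sigma\theta\mod 2\pi .
\end{equation}
We denote by $C\subset\Sigma$ the circle $\vartheta^2=0$.

Take sites $j=0,\dots,N$, with the first field restricted to $C$ and the last to $\Sigma$. These restrictions are the stiff limit of potentials on the end sites. In mostly plus signature the Lagrangian is
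\begin{align}\label{e:L}
\mathcal L={}&-\frac{f_s^2}{2}\sum_{j=0}^N\Big[(\partial\sigma_j)^2+|A^{\sigma_j}\partial\theta_j|^2\Big]-\frac{f_s^2m^2}{2}\sum_{j=0}^{N-1}W_j,\nonumber\\
W_j={}&\min_\Gamma\Big[(\sigma_{j+1}-\sigma_j-\delta)^2+|A^{\bar\sigma_j}(\theta_{j+1}-\theta_j)|^2\Big],
\end{align}
where $\bar\sigma_j=(\sigma_j+\sigma_{j+1})/2$ and the minimum is over the $\Gamma$ images of the field at site $j+1$. The bracket is invariant when \Eq{e:sol} acts on both sites, so $W_j$ is a function on $X\times X$. All links have the same couplings. We assume that $|N\delta-n|<1/2$ for an integer $n$ with $1\le n\le N$, and define
\begin{equation}
q\equiv\lambda^{-n/N}.
\end{equation}

The vacua can be found exactly. Choose the representative $\sigma_0=0$, $\theta_0=\alpha e_1$, and then at each site in turn the representative that attains the minimum in $W_j$. The last site has $\sigma_N=n'$ for some integer $n'$, and the Cauchy--Schwarz inequality gives
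\begin{equation}
\sum_jW_j\ge\frac{(n'-N\delta)^2}{N}\ge\frac{(n-N\delta)^2}{N}.
\end{equation}
Both inequalities are saturated if and only if
\begin{equation}\label{e:vac}
\sigma_j=\frac{jn}{N},\qquad\theta_j=\alpha e_1 .
\end{equation}
Here $\alpha$ is the gauge invariant angle of the first site. The vacua therefore form one circle, on which $\alpha$ has period exactly $2\pi$.

On this circle each bracket in \Eq{e:L} equals $(n/N-\delta)^2<1/4$, and every other $\Gamma$ image gives a strictly larger value. The minimizing representatives thus stay the same in a neighborhood of the circle. There the Lagrangian is analytic and invariant under
\begin{equation}\label{e:U1}
\theta_j\to\theta_j+\epsilon\,e_1\quad\text{for all }j .
\end{equation}
This $U(1)$ moves any vacuum into any other. With a regulator that respects it, such as dimensional regularization, the circle remains flat to all orders in perturbation theory.

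The canonical field along the circle is $\phi=F\alpha$, with
\begin{equation}\label{e:F}
F^2=f_s^2\sum_{j=0}^N\big(c_+^2q^{-2j}+c_-^2q^{2j}\big)>f_s^2c_+^2\lambda^{2n}.
\end{equation}
The $v_+$ component of the zero mode is proportional to $q^{N-j}$, which is the profile found in Ref.~\cite{NRel}. From \Eq{e:angles}, the angles at the two ends are
\begin{equation}\label{e:ends}
\vartheta_0^1=\frac{\phi}{F},\qquad\vartheta_N^1=\frac{\phi}{f},\qquad\frac Ff=Q_n .
\end{equation}
The ratio is an integer for every $N\ge n$, although $q$ is irrational and can be arbitrarily close to $1$. For $N=n$ every site lies on $\Sigma$ and the vacua obey $\vartheta_{j+1}=A\vartheta_j$, as in an ordinary integer clockwork. For larger $N$, the field $\sigma$ spreads each gear over many sites.

The spectrum is the same at all points of the circle. The $\sigma$ and $\theta$ fluctuations do not mix at quadratic order, and the former are those of a uniform chain with fixed ends:
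\begin{equation}\label{e:gapsigma}
m_\sigma=2m\sin\frac{\pi l}{2N}\ge\frac{2m}{N},\qquad l=1,\dots,N-1 .
\end{equation}
In Appendix~\ref{app:gap} we prove that the $2N$ angular modes other than $\phi$ satisfy
\begin{equation}\label{e:gaptheta}
m_\theta\ge m\,(q^{-1/2}-q^{1/2})\ge\frac{mhn}{N}.
\end{equation}

We now take the continuum limit as in deconstruction~\cite{ACG,HPW}, sending $N\to\infty$ at fixed $n$, $L$ and $f_5$, with\footnote{This is a limit of the classical action. The resulting five-dimensional model is an effective theory, valid below a scale of order $f_5$.}
\begin{equation}\label{e:dict}
m=\frac NL,\quad f_s^2=\frac{f_5^3L}{N},\quad\delta=\frac nN,\quad k\equiv\frac{hn}{L}.
\end{equation}
Then $q=e^{-kL/N}\to1$, while the bounds $m_\sigma\ge2/L$ and $m_\theta\ge k$ hold for every $N$. The ratio $F/f=Q_n$ does not change, and
\begin{align}\label{e:Fflat}
F^2&\to\frac{f_5^3}{2k}P_n,\nonumber\\
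P_n&\equiv c_+^2(\lambda^{2n}-1)+c_-^2(1-\lambda^{-2n}).
\end{align}
At fixed winding number the terms containing $\delta$ sum to a constant. What remains is a Lorentz invariant five-dimensional sigma model with target $X$.

\section{\label{s:warp}Warped Extra Dimension}

We couple this sigma model to gravity on the interval $0\le y\le L$:
\begin{align}\label{e:S5}
S=\int d^5x\sqrt{-g}\,\Big\{&\frac{M^3}{2}R+6M^3\kappa^2\nonumber\\
&-\frac{f_5^3}{2}\big[(\partial\sigma)^2+|A^\sigma\partial\theta|^2\big]\Big\}.
\end{align}
The two boundaries carry Gibbons--Hawking terms and tensions $T_0$ and $T_L$. The scalars lie on $C$ at $y=0$ and on $\Sigma$ at $y=L$, with Neumann conditions along these submanifolds.

Any continuous configuration has a unique lift in which $\sigma$ is real valued and vanishes at $y=0$. In this lift $\sigma(L)=n$ is an integer winding number, and $\theta$ is a globally defined pair of angles. The shift $\theta\to\theta+\epsilon e_1$ preserves the action and both boundary conditions, whatever the metric. It also preserves any higher derivative operator built from the geometry of $X$. Since \Eq{e:ends} uses only the end points, $F/f=Q_n$ holds in any background.

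The integer $Q_n$ appears nowhere in the action. Each brane couples to the lowest harmonic of its own angle $\vartheta^1$, and the hierarchy is a property of the winding sector. There is no conflict with the no-go results of Ref.~\cite{CGS}, because the protecting group is abelian and the hierarchy does not come from the spacetime metric.

For $ds^2=e^{2w(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$ and constant $\theta$, define
\begin{equation}
\beta^2=\frac{4f_5^3}{3M^3},\qquad t=t_0+\beta\sigma,\qquad t_L=t_0+\beta n,
\end{equation}
with $t_0>0$. The field equations become
\begin{equation}
w'^2=\kappa^2+\frac{t'^2}{16},\quad w''=-\frac{t'^2}{4},\quad(e^{4w}t')'=0 .
\end{equation}
These are the equations of a massless scalar in AdS$_5$ gravity, whose solution is known~\cite{KS,Gubser}. One checks by substitution that
\begin{equation}\label{e:bg}
t'=4\kappa\sinh t,\quad w'=-\kappa\cosh t,\quad e^{4w}=\frac{\sinh t_0}{\sinh t}.
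\end{equation}
The junction conditions $T_0=-3M^3w'(0)$ and $T_L=3M^3w'(L)$ read
\begin{equation}
T_0=3M^3\kappa\cosh t_0,\qquad T_L=-3M^3\kappa\cosh t_L .
\end{equation}
The first fixes $t_0$. The second is the usual single tuning of the four-dimensional cosmological constant. The geometry is regular on the interval, whose length is
\begin{equation}
L=\frac1{4\kappa}\ln\frac{\tanh(t_L/2)}{\tanh(t_0/2)}.
\end{equation}
Thus $\sigma$ also acts as a Goldberger--Wise field~\cite{GW}. In the region $t\ll1$ the metric approaches that of Randall and Sundrum~\cite{RS}.

Appendix~\ref{app:gap} shows that these backgrounds have no tachyon, and that the graviton and $\phi$ are the only massless modes. The radion and its tower obey
\begin{equation}\label{e:gaprad}
m_{\rm rad}^2\ge8\kappa^2\sinh^2t_0 .
\end{equation}
Whenever the right-hand side below is positive, the massive angular modes obey
\begin{equation}\label{e:gapwarp}
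m_\theta\ge k_*\equiv\kappa\Big(\frac{4h}{\beta}\sinh t_0-\frac32\cosh t_0\Big).
\end{equation}

The four-dimensional scales are
\begin{equation}\label{e:scales}
\MPl^2=M^3\!\!\int\! e^{2w}dy,\quad F^2=f_5^3\!\int\! e^{2w}|A^\sigma e_1|^2dy .
\end{equation}
By \Eq{e:bg}, $e^{2w}dy$ is proportional to $(\sinh t)^{-3/2}d\sigma$. We bound this weight by its minimum in $F^2$ and by its maximum in $\MPl^2$. Using $|A^\sigma e_1|^2\ge c_+^2\lambda^{2\sigma}$, we find
\begin{equation}\label{e:ratio}
\frac{F^2}{\MPl^2}\ge\frac{3\beta^2}{4}\Big(\frac{\sinh t_0}{\sinh t_L}\Big)^{3/2}\frac{c_+^2(\lambda^{2n}-1)}{2hn}.
\end{equation}

Consider the family $t_0=1$, $\beta=1/n$, for which $t_L=2$. The right-hand side of \Eq{e:ratio} then exceeds $0.05\,(\lambda^{2n}-1)/n^3$, so that for all $n\ge1$
\begin{equation}\label{e:main}
\frac Ff=Q_n,\qquad\frac{F}{\MPl}>0.2\,\frac{\lambda^n}{n^{3/2}} .
\end{equation}
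The gaps are $m_{\rm rad}>3\kappa$ and $m_\theta>2n\kappa$. In this family $f_5/M\simeq0.9\,n^{-2/3}$, the tensions are of order $M^3\kappa$, and $0.75<e^w\le1$. The gradient satisfies $h\sigma'<14n\kappa$, so the derivative expansion is controlled when $14n\kappa\ll f_5$. Every ratio of input parameters can therefore be taken to be a power of $n$, while the field range grows exponentially in Planck units.

\section{\label{s:higgs}Higgs-Relaxion Interplay}

We return to \Eq{e:L}, with $\delta=n/N$, and break the $U(1)$ at the two ends:
\begin{align}\label{e:U}
U_0&=\Lambda^4\cos\vartheta_0^1+\Lambda^2\big[r+\cos(\vartheta_0^1+\gamma)\big]|H|^2,\nonumber\\
U_N&=\Lambda_c^4(H)\cos\vartheta_N^1 .
\end{align}
On the vacuum circle this is \Eq{e:V}. We must still check that these terms do not pull the heavy fields away from the circle.

Let $\alpha_0=\theta_0^1$, $\alpha=e_1\cdot A^n\theta_N/Q_n$ and $\Delta=\alpha-\alpha_0$. We minimize the link energy near the circle at fixed $\alpha_0$ and $\alpha$. The symmetry (\ref{e:U1}) shifts both by the same amount, so the classical potential is exactly
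\begin{equation}\label{e:Vexact}
V=U_0(\alpha_0,H)+E(\Delta)+U_N(Q_n\alpha,H),
\end{equation}
where we set $E(0)=0$.

To find $E$, note that the angles are constrained by $A^ne_1\cdot\sum_j(\theta_{j+1}-\theta_j)=Q_n\Delta$. By the Cauchy--Schwarz inequality, the minimum of the angular part of $\sum_jW_j$ at fixed $\sigma_j$ is $Q_n^2\Delta^2/Z$, where
\begin{equation}
Z=\sum_{j=0}^{N-1}|A^{n-\bar\sigma_j}e_1|^2 .
\end{equation}
At $\sigma_j=jn/N$ the sum is geometric and equals $Z_0=P_n/(q^{-1}-q)$.

Let $\eta$ be the largest displacement of any $\sigma_j$ from this value. The displacement adds at least $4\eta^2/N$ to the $\sigma$ part of $\sum_jW_j$, and changes $Z$ by at most a factor $e^{2h\eta}$. Comparing with the undisplaced configuration, the minimizer has $\eta^2\le NQ_n^2\Delta^2/(4Z_0)\le n\Delta^2$. The last step uses $Q_n\le\lambda^n$, $P_n\ge c_+^2(\lambda^{2n}-1)$ and $N(q^{-1}-q)\le\sqrt5\,n$. Hence
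\begin{equation}
e^{-2h\sqrt n|\Delta|}\,\frac{K\Delta^2}{2}\le E(\Delta)\le\frac{K\Delta^2}{2},
\end{equation}
with $K=f_s^2m^2Q_n^2/Z_0$. Since $Q_n\ge c_+^2\lambda^n$ and $P_n\le c_+^2\lambda^{2n}$,
\begin{equation}
K\ge c_+^2f_s^2m^2(q^{-1}-q)\ge2c_+^2\,kf_5^3 .
\end{equation}
The stiffness $K$ is not exponentially small and does not vanish in the continuum limit. For $\Lambda^4\ll K/\sqrt n$ the chain twists only by $\Delta\sim\Lambda^4/K$, and \Eq{e:V} is recovered.

The slope also has no spurious minima near the circle. If $U_N=0$, stationarity of \Eq{e:Vexact} with respect to $\alpha$ gives $E'=0$, and stationarity with respect to $\alpha_0$ then gives $\partial U_0/\partial\alpha_0=0$. Before the barrier appears, the field can therefore stop only at an extremum of $U_0$. The shallow minima discussed in Ref.~\cite{NRel} are absent.

In five dimensions the barrier can be generated by local couplings. Place the Standard Model and the new fermions of the non-QCD model of Ref.~\cite{GKR} at $y=0$. Let the new confining gauge field propagate in the bulk, and couple $\vartheta^1$ to its topological density at $y=L$ with unit coefficient.

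The cosmology is then that of Ref.~\cite{GKR}, whose order of magnitude conditions are $Q_n\sim\Lambda^4/\Lambda_c^4$ and $\Lambda^6\lesssim\MPl^3\Lambda_c^4/f$. In the family of \Eq{e:main}, $n=58$ gives $Q_n\simeq1.3\times10^{24}$, $f_5\simeq0.06M$ and $f\sim10^{-3}\MPl$. For $\Lambda_c\sim100$~GeV this accommodates $\Lambda\sim10^8$~GeV. As in other relaxion models, the Higgs mass needs separate protection above $\Lambda$.

\section{Discussion}

We have obtained a compact relaxion with an exponentially large field range in a model with a true continuum limit. Compared with earlier constructions~\cite{NRel,GM,CGS,CIS,Warped}, it has the following features:
\begin{itemize}
\item The long direction is an exact circle of vacua. The integer $F/f=Q_n$ is topological, so it does not depend on the lattice spacing, the warping or the size of the extra dimension.

\item The shift symmetry is compatible with five-dimensional general covariance. The range is exponentially trans-Planckian with backreaction included and the radion stabilized.

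\item Two scalars with a compact target cannot produce the effect, and no number of them can give a larger exponent at the same target curvature (Appendix~\ref{app:opt}).
\end{itemize}

The same twist gives hierarchical quantized charges. Replace $\theta$ by two $U(1)$ gauge fields $B_M$ with kinetic term proportional to $|A^\sigma dB|^2$. The identification $(\sigma,B)\sim(\sigma-1,AB)$ preserves the charge lattice. Impose a Dirichlet condition on the second gauge field at $y=0$ and Neumann conditions otherwise. The massless vector is then $B_\mu=e_1a_\mu(x)$. Brane fields of unit charge under the local photon $e_1\cdot A^\sigma B$ have four-dimensional charges $1$ at $y=0$ and $Q_n$ at $y=L$. This removes the third limitation of Ref.~\cite{CIS}.

We have not raised the cosmological bound on $\Lambda$, which reaches about $10^9$~GeV with a second scanning field~\cite{Espinosa}. Nor have we given an ultraviolet completion of \Eq{e:S5}. In such a completion, defects that change the winding number must be heavy, and non-perturbative effects may generate a bulk potential $\delta V$ on $X$. If $|A^{-\sigma}\partial_\theta\delta V|\le\varepsilon$, then in flat space and to first order the slope $\partial V/\partial\alpha$ changes by at most $\varepsilon\int|A^\sigma e_1|dy\le\varepsilon\lambda^n/k$. It therefore suffices that $\varepsilon\ll k\Lambda^4\lambda^{-n}$. For $\varepsilon\propto e^{-S}$ this requires an action $S$ that grows linearly with $n$. Whether quantum gravity allows this remains open.

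\appendix

\section{\label{app:gap}Mass Gaps}

\emph{Angular modes of the chain.} Expand around $\alpha=0$ and write $\theta_j=\chi_j^+v_++\chi_j^-v_-$. The canonical fields are $\pi_0=f_s\theta_0^1$ and $\pi_j^\pm=f_sq^{\mp j}\chi_j^\pm$ for $j\ge1$. With $\pi_0^\pm\equiv c_\pm\pi_0$, the quadratic potential is $m^2|D\pi|^2/2$, where
\begin{equation}
(D\pi)_j^\pm=q^{\pm1/2}\pi_{j+1}^\pm-q^{\mp1/2}\pi_j^\pm,\quad0\le j<N .
\end{equation}
The matrix $D$ is $2N\times(2N+1)$, and $D^TD$ and $DD^T$ have the same nonzero eigenvalues. For $z\in\mathbb R^{2N}$, with $z_N^\pm\equiv0$,
\begin{align}
|D^Tz|^2={}&\sum_\pm\sum_{j=1}^N\big(q^{\pm1/2}z_{j-1}^\pm-q^{\mp1/2}z_j^\pm\big)^2\nonumber\\
&+\big(q^{-1/2}c_+z_0^++q^{1/2}c_-z_0^-\big)^2 .
\end{align}
Applying $2z_{j-1}z_j\le z_{j-1}^2+z_j^2$ in the first line gives
\begin{equation}
|D^Tz|^2\ge(q+q^{-1}-2)|z|^2+\zeta^T\mathcal R\,\zeta,
\end{equation}
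where $\zeta=(q^{-1/2}z_0^+,z_0^-)$ and
\begin{equation}
\mathcal R=\begin{pmatrix}c_+^2-1+q&\sqrt q\,c_+c_-\\ \sqrt q\,c_+c_-&qc_-^2+1-q\end{pmatrix}.
\end{equation}
We have $\mathcal R_{22}>0$ and $\det\mathcal R=(1-q)(qc_+^2-c_-^2)$. The determinant is non-negative because $N\ge n$ implies $q\ge1/\lambda=c_-^2/c_+^2$. Hence $DD^T\ge(q^{-1/2}-q^{1/2})^2$. This proves that there is exactly one zero mode, and gives \Eq{e:gaptheta}.

\emph{Angular modes of the warped background.} The action is quadratic in $\partial\theta$, which vanishes in the background. These modes therefore decouple from all others at linear order. Use the conformal coordinate $dz=e^{-w}dy$, with $0\le z\le z_L$. The condition at $y=0$ is $\chi^+/c_+=\chi^-/c_-$. The two components thus join into one continuous function $\chi(\pm z)=\chi^\pm(z)/c_\pm$ on $[-z_L,z_L]$. A mode of mass $\mu$ obeys
\begin{equation}
-\partial_z(\rho\,\partial_z\chi)=\mu^2\rho\chi,\quad\rho(\pm z)=c_\pm^2e^{3w}\lambda^{\pm2\sigma},
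\end{equation}
with Neumann conditions at $\pm z_L$. It follows that $\mu^2\ge0$, with equality only for constant $\chi$.

Suppose that $k_*>0$. On both halves of the interval,
\begin{equation}
\partial_z\ln\rho\ge2\kappa\,e^w\sinh t\,\Big(\frac{4h}{\beta}-\frac32\coth t\Big)\ge2k_*,
\end{equation}
since the middle expression increases with $t$. At $z=0$ the weight jumps upward, because $c_+>c_-$. Therefore $d(\rho^{-1})\le-2k_*\rho^{-1}dz$ as measures.

For $\mu>0$ let $J=\rho\,\partial_z\chi$. This function is continuous and vanishes at both ends. The mode equation gives $\int(\partial_zJ)^2/\rho=\mu^2\int J^2/\rho$. Integrating the cross term by parts,
\begin{align}
0&\le\int\frac{(\partial_zJ-k_*J)^2}{\rho}\,dz\nonumber\\
&=(\mu^2+k_*^2)\int\frac{J^2}{\rho}\,dz+k_*\int J^2\,d(\rho^{-1})\nonumber\\
&\le(\mu^2-k_*^2)\int\frac{J^2}{\rho}\,dz,
\end{align}
which proves \Eq{e:gapwarp}.

\emph{Radion and graviton.} The remaining fluctuations are those of gravity coupled to one canonical scalar with fixed boundary values. Their spin zero modes are described by a single function $\Psi$~\cite{TM,CGK}. In our notation, Eqs.~(3.17) and (3.15) of Ref.~\cite{CGK} read
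\begin{equation}
\Psi''+2\Big(w'-\frac{t''}{t'}\Big)\Psi'+4\Big(w''-\frac{w't''}{t'}\Big)\Psi=-\mu^2e^{-2w}\Psi,
\end{equation}
with $\Psi'+2w'\Psi=0$ at both ends. Set $Y=e^{2w}\Psi$ and $p=e^{-2w}/t'^2$. Using $w''=-t'^2/4$, we obtain
\begin{equation}
-(pY')'+\tfrac12t'^2pY=\mu^2e^{-2w}pY,
\end{equation}
with $Y'=0$ at both ends. Multiplying by $Y$ and integrating gives $\mu^2\ge\min(e^{2w}t'^2/2)$. By \Eq{e:bg} the minimum is at $y=0$, which proves \Eq{e:gaprad}.

Finally, the spin two modes obey $-(e^{4w}\psi')'=\mu^2e^{2w}\psi$ with Neumann conditions. They have $\mu^2>0$, except for the constant mode, which is the graviton.

\section{\label{app:opt}Optimality}

Consider five-dimensional Einstein gravity on an interval, coupled to a two-derivative sigma model with potential $V$. The target $X$ is now any connected, compact, smooth Riemannian manifold without boundary. Each brane restricts the fields to a closed connected submanifold $B_i$, with Neumann conditions along it, and $B_i=X$ is allowed. We exclude the trivial case of constant $V$ with $B_0=B_L=X$, in which the space of vacua is $X$ itself.

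Let $\tilde X$ be the universal cover and $\Gamma$ its deck group. A Poincar\'e invariant background lifts to a path $x(y)$ in $\tilde X$. By a \emph{protected compact axion} we mean a nonzero Killing field $\xi$ on $\tilde X$ with three properties. It preserves $V$. It is tangent to the lifts of $B_0$ and $B_L$ on which the path ends. Its flow $e^{\tau\xi}$ lies in $\Gamma$ precisely when $\tau\in2\pi\mathbb Z$. As in \Eq{e:scales}, its decay constant obeys
\begin{equation}
\frac{F^2}{\MPl^2}=\frac{\int e^{2w}|\xi|^2dy}{M^3\int e^{2w}dy}\le\frac{\max_y|\xi(x(y))|^2}{M^3}.
\end{equation}
Our model belongs to this class, with $\xi=\partial/\partial\theta^1$.

\emph{The growth rate is maximal.} Suppose that the sectional curvatures of $X$ lie in $[-\nu^2,\nu^2]$, with $\nu>0$, and that the path has length $d$. We claim that
\begin{equation}\label{e:rate}
\max_y|\xi|\le\big(|\xi|+|\nabla\xi|/\nu\big)_{x(0)}\;e^{\nu d}.
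\end{equation}
Join $x(0)$ to $x(y)$ by a unit speed geodesic of length at most $d$. Along it $\xi$ is a Jacobi field, so $|\ddot\xi|\le\nu^2|\xi|$. The quantity $I=\nu^2|\xi|^2+|\dot\xi|^2$ then obeys $\dot I\le4\nu^2|\xi||\dot\xi|\le2\nu I$. Integrating gives \Eq{e:rate}.

In our model the target metric is $f_5^3[d\sigma^2+\lambda^{2\sigma}(d\chi^+)^2+\lambda^{-2\sigma}(d\chi^-)^2]$. It has $\nu=hf_5^{-3/2}$ and $d=nf_5^{3/2}$, so $e^{\nu d}=\lambda^n$. The prefactor in \Eq{e:rate} does not depend on $n$, and $|\xi(x(L))|\ge c_+f_5^{3/2}\lambda^n$. The exponent is therefore attained.

\emph{Three fields are necessary.} We claim that if $\dim X\le2$, then $\max_y|\xi|$ is bounded by a constant that depends only on $X$, $V$ and the $B_i$. No choice of length, warping or winding sector can then enhance $F/\MPl$ beyond this constant times $M^{-3/2}$. Let $\mathfrak g$ be the space of Killing fields on $\tilde X$ that preserve $V$. The group $\Gamma$ acts on it.

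Suppose first that $\dim\mathfrak g=1$. Each $g\in\Gamma$ maps $\xi$ to a multiple $c_g\xi$, so $ge^{\tau\xi}g^{-1}=e^{c_g\tau\xi}$. Multiplication by $c_g$ must therefore map $2\pi\mathbb Z$ onto itself, which gives $c_g=\pm1$. Thus $|\xi|$ is a continuous function on the compact space $X$, and it is bounded. Since $X$ and $V$ determine $\xi$ up to sign, the claim follows.

Suppose next that $\dim\mathfrak g\ge2$, so that $\dim X=2$. If two Killing fields satisfy $\xi_2=u\xi_1$ on an open set where $\xi_1\ne0$, the Killing equation gives $\partial_{(a}u\,\xi_{1b)}=0$. Then $u$ is locally constant and the two fields are linearly dependent. Two independent elements of $\mathfrak g$ therefore span the tangent plane on a dense set, and both $V$ and the curvature are constant. If the curvature is positive, $\xi$ is a rotation of a sphere with period $2\pi$, and $|\xi|$ is at most the radius.

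It remains to treat non-positive curvature. Since $V$ is constant, $x(y)$ is a geodesic with affine parameter $\int e^{-4w}dy$. The norm of a Jacobi field is convex along it, so $|\xi|$ is largest at an end point. If one brane has $B_i=X$, the path is constant and lies on the submanifold of the other brane. We may therefore assume that the maximum is attained on a lift of some $B_i\ne X$.

If this $B_i$ is a point, $\xi$ vanishes there. Otherwise it is a closed curve, of length $\ell$ say, and we may assume $\xi\ne0$ at the end point. The flow carries that point along the lifted curve at constant speed $|\xi|$. At $\tau=2\ell/|\xi|$ it has gone twice around $B_i$. The isometry $e^{\tau\xi}$ and the square of the deck transformation of $B_i$ then agree on the point and on its tangent vector. Both preserve orientation, so they coincide. Hence $\tau\ge2\pi$, that is $|\xi|\le\ell/\pi$. This completes the proof.

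\end{document}
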